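\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introTheorem}{Theorem}
\newtheorem{introCorollary}[introTheorem]{Corollary}
\renewcommand{\theintroTheorem}{\Alph{introTheorem}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathcal{P}}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{Root polytope and cancellation in partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The length of an element of a root lattice is the least number of roots adding up to it. By a theorem of Chiriv\`\i, for an irreducible root system the length is obtained by rounding up the norm whose unit ball is the convex hull of the roots. We prove this in a few lines, for all types at once, by cancelling simple roots from a multiple of the highest root. The proof needs no description of the faces of the polytope and no representation theory. We also compute the length for reducible systems, where the original formula can fail, and we deduce the normality of the faces.
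\end{abstract}

\section{Introduction}

\blfootnote{{\it 2020 Mathematics Subject Classification.} Primary 17B22; Secondary 52B20.

$\quad${\it Key words and phrases.} Root lattice, root polytope, word length, normality.}

Consider a reduced crystallographic root system $\Phi$ spanning a euclidean space $E$, and its root lattice $R$. A \emph{partition} of $\gamma\in R$ is an expression of $\gamma$ as a sum of roots, repetitions being allowed. The \emph{length} $|\gamma|$ is the least number of summands in a partition of $\gamma$; in particular $|0|=0$.

The convex hull $\RP_\Phi$ of the roots, the \emph{root polytope}, has $0$ in its interior. Hence each facet $F$ lies in a hyperplane of equation $(\lambda_F,u)=1$, for a unique $\lambda_F\in E$, and
$$
\RP_\Phi=\{u\in E\,|\,(\lambda_F,u)\leq1\textrm{ for all facets }F\}.
$$
For a proper face $F$ we write $V(F)\doteq F\cap\Phi$, and $C(V(F))$ for the cone of linear combinations of $V(F)$ with non--negative rational coefficients. Our purpose is to give a short proof of the main theorem of \cite{chirivi}.

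\begin{introTheorem}[Chiriv\`\i]\label{thmA}
Suppose that $\Phi$ is irreducible. Then every $\gamma\in R$ has length
\begin{equation}\label{formula}
|\gamma|=\max_F\lceil(\lambda_F,\gamma)\rceil,
\end{equation}
and the maximum is attained at each facet $F$ such that $\gamma\in C(V(F))$.
\end{introTheorem}

The proof in \cite{chirivi} starts from the description of the faces of $\RP_\Phi$ by Cellini and Marietti \cite{celliniMarietti}. It determines which facets are adjacent, computes type by type the generators of the monoids $M(F)\doteq C(V(F))\cap R$, and checks the formula on these generators.

We need none of these steps. Let $n$ be the right hand side of (\ref{formula}), choose the simple roots so that $\gamma$ is dominant, and let $\theta$ be the highest root. Then $n\theta$ is the sum of $\gamma$ and of some simple roots. A single scalar product shows that these simple roots can be cancelled, one at a time, from the partition $\theta+\cdots+\theta$ without increasing the number of summands.

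The closest earlier argument belongs to the theory of weights, and it yields another proof of Theorem \ref{thmA}, which we regard as known. If $\mathfrak{g}$ is the simple Lie algebra with root system $\Phi$, the irreducible module of highest weight $n\theta$ has $R\cap n\RP_\Phi$ as its set of weights, and it embeds in $\mathfrak{g}^{\otimes n}$ (see \cite[Ch.~VIII, \S7]{bourbaki} and \cite[\S21]{humphreys}). To find those weights one constructs the algebra and the module, proves by $\mathfrak{sl}_2$--theory that the weights form a saturated set, and then descends from the highest weight by subtracting simple roots \cite[\S13.4, Lemma B]{humphreys}. Our induction is borrowed from this last step. What we add is that the descent can be run on the partitions themselves, so that the Lie algebra, its modules and the saturated sets all drop out. What is left is Lemma \ref{cancellation} below.

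In \cite{chirivi} formula (\ref{formula}) is stated without assuming irreducibility, but some hypothesis is necessary. In type $\mathsf{B}_3$, with roots $\pm e_i$ and $\pm e_i\pm e_j$ for $i\neq j$, the vector $u\doteq e_1+e_2+e_3$ has length $2$, while
$$
2u=(e_1+e_2)+(e_1+e_3)+(e_2+e_3).
$$
So in type $\mathsf{B}_3\times\mathsf{B}_3$ the element $\gamma\doteq u\oplus u$ has length $4$, whereas $2\gamma$ is a sum of six roots and the right hand side of (\ref{formula}) is at most $3$. (The reduction to irreducible systems in \cite[Lemma 4.5(iii)]{chirivi} omits the sums of minimal elements taken from different components.)

The next result gives the length for every $\Phi$ and establishes (\ref{formula}) for all the systems for which it is true. Let $\Phi_1,\ldots,\Phi_s$ be the irreducible components of $\Phi$, with root lattices $R_1,\ldots,R_s$. Write $\gamma=\gamma_1+\cdots+\gamma_s$ with $\gamma_i\in R_i$, and set $g(u)\doteq\max_F(\lambda_F,u)$ for $u\in E$.

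\begin{introTheorem}\label{thmB}
For any $\Phi$ and any $\gamma\in R$ we have $|\gamma|=\sum_i\lceil g(\gamma_i)\rceil$. The conclusions of Theorem \ref{thmA} hold for $\Phi$ if and only if $g(R_i)\not\subseteq\Z$ for at most one index $i$.
\end{introTheorem}

Now let $N(F)$ and $Z(F)$ be the monoid and the group generated by $V(F)$. As in \cite{chirivi}, the face $F$ is \emph{normal} when $C(V(F))\cap Z(F)=N(F)$, and \emph{integrally closed} when $M(F)=N(F)$. Corollaries C and D of that paper are derived from the list of generators; for us they follow from the length formula.

\begin{introCorollary}\label{corC}
All proper faces of $\RP_\Phi$ are normal. A facet $F$ is integrally closed if and only if $(\lambda_F,R)\subseteq\Z$.
\end{introCorollary}

Normality can also be reached through unimodular triangulations. These are constructed in \cite{ardila} for the types $\mathsf{A}$, $\mathsf{C}$, $\mathsf{D}$, and in \cite{cellini} for all types, with a proof that is partly case by case. Related normality theorems for toric varieties attached to root systems are due to Howard \cite{howard} and to Gashi and Schedler \cite{gashiSchedler}. We do not reprove the list of generators in \cite{chirivi}, which is no longer needed here, nor the results of that paper on the positive length.

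Section \ref{sectionNotation} recalls the three textbook facts on roots that we use. Section \ref{sectionLength} contains the whole proof of Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section \ref{sectionReducible} and Corollary \ref{corC} in Section \ref{sectionFaces}.

\section{Root system preliminaries}\label{sectionNotation}

Recall that a basis $\Delta$ of $\Phi$ is both a basis of $E$ and a $\Z$--basis of $R$. The following facts can be found in \S9.4, \S10.1 and \S10.4 of \cite{humphreys}, respectively.

\begin{itemize}
\item[(R1)] If $\alpha,\beta\in\Phi$ and $(\beta,\alpha)>0$, then $\beta-\alpha$ is a root or zero.
\item[(R2)] For any $\gamma\in E$ there is a basis $\Delta$ of $\Phi$ for which $\gamma$ is \emph{dominant}, i.e. $(\gamma,\alpha)\geq0$ for all $\alpha\in\Delta$. (Take the basis of a Weyl chamber whose closure contains $\gamma$.)
\item[(R3)] If $\Phi$ is irreducible and $\Delta$ is a basis, there is a root $\theta$, the \emph{highest root}, such that $\theta-\beta$ has non--negative coordinates with respect to $\Delta$ for all $\beta\in\Phi$.
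\end{itemize}

\section{Cancellation and the length map}\label{sectionLength}

We begin by showing that the length of $\gamma$ cannot decrease when we add roots whose scalar product with $\gamma$ is non--negative.

\begin{lemma}\label{cancellation}
Let $\gamma\in R$ and let $\alpha_1,\ldots,\alpha_k$ be roots, not necessarily distinct, with $(\gamma,\alpha_j)\geq0$ for all $j$. Then $|\gamma|\leq|\gamma+\alpha_1+\cdots+\alpha_k|$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $\eta\doteq\alpha_1+\cdots+\alpha_k$. If $\eta=0$, in particular if $k=0$, there is nothing to prove. Otherwise take a partition $\gamma+\eta=\beta_1+\cdots+\beta_r$ with $r=|\gamma+\eta|$. Since
$$
\sum_{i,j}(\beta_i,\alpha_j)=(\gamma,\eta)+(\eta,\eta)>0,
$$
we have $(\beta_i,\alpha_j)>0$ for some $i$ and $j$. By (R1), $\beta_i-\alpha_j$ is a root or zero, and putting it in place of $\beta_i$ we find $|\gamma+\eta-\alpha_j|\leq r$. Finally $|\gamma|\leq|\gamma+\eta-\alpha_j|$ by induction.
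\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume $\gamma\neq0$. Let $n\doteq\max_F\lceil(\lambda_F,\gamma)\rceil$; since $\RP_\Phi$ is bounded, $n\geq1$. Applying each $\lambda_F$ to a shortest partition of $\gamma$ gives $(\lambda_F,\gamma)\leq|\gamma|$, hence $n\leq|\gamma|$.

For the opposite inequality use (R2) to choose a basis $\Delta$ for which $\gamma$ is dominant, and let $\theta$ be the highest root. By (R3) and convexity, $\theta-u$ has non--negative coordinates for all $u\in\RP_\Phi$. Now $\gamma/n\in\RP_\Phi$, so the coordinates of $n\theta-\gamma$ are non--negative, and they are integers because $n\theta-\gamma\in R$. Thus $n\theta=\gamma+\alpha_1+\cdots+\alpha_k$ with all $\alpha_j\in\Delta$, and Lemma \ref{cancellation} gives
$$
|\gamma|\leq|n\theta|\leq n.
$$

Lastly, if $\gamma=\sum_{\beta\in V(F)}c_\beta\beta$ with all $c_\beta\geq0$, then $(\lambda_{F'},\gamma)\leq\sum_\beta c_\beta=(\lambda_F,\gamma)$ for every facet $F'$. So the maximum is attained at $F$.
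\end{proof}

\section{Reducible root systems}\label{sectionReducible}

From now on $\Phi$ is arbitrary. We first note that $g$ is the real analogue of the length:
\begin{equation}\label{gauge}
g(u)=\min\Big\{\sum_{\beta\in\Phi}c_\beta\ \Big|\ u=\sum_{\beta\in\Phi}c_\beta\beta,\ \ c_\beta\in\mathbb{R},\ \ c_\beta\geq0\Big\}.
\end{equation}
Indeed, applying each $\lambda_F$ to such an expression of $u$ gives $g(u)\leq\sum_\beta c_\beta$. Equality is attained because, for $u\neq0$, the point $u/g(u)\in\RP_\Phi$ is a convex combination of roots.

\begin{proof}[Proof of Theorem \ref{thmB}]
Each root lies in one component, and $E$ is the direct sum of the spans of the components. So a partition of $\gamma$ amounts to a partition of each $\gamma_i$ in roots of $\Phi_i$, and the same is true of the expressions in (\ref{gauge}). It follows that both the length and $g$ are additive over the components, and that on $R_i$ they agree with the corresponding maps for $\Phi_i$. Applying Theorem \ref{thmA} to each $\Phi_i$ we obtain
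$$
|\gamma|=\sum_i\lceil g(\gamma_i)\rceil,\qquad\textrm{while}\qquad\max_F\lceil(\lambda_F,\gamma)\rceil=\Big\lceil\sum_i g(\gamma_i)\Big\rceil.
$$
These two numbers are equal if at most one $g(\gamma_i)$ is not an integer. Since the last paragraph of the proof of Theorem \ref{thmA} does not use irreducibility, our condition is sufficient.

For the necessity, notice that $g$ is rational on $R$, as $V(F)$ spans $R\otimes\mathbb{Q}$ for each facet $F$. Suppose that $g(\gamma_i)$ and $g(\gamma_j)$ are not integers, with $\gamma_i\in R_i$, $\gamma_j\in R_j$ and $i\neq j$. A reduced fraction of denominator $q\geq2$ has a positive integer multiple with fractional part $1/q$. So, replacing $\gamma_i$ and $\gamma_j$ by suitable positive multiples, we may assume that the fractional parts of $g(\gamma_i)$ and $g(\gamma_j)$ are positive and at most $1/2$. Then
$$
\lceil g(\gamma_i)+g(\gamma_j)\rceil=\lceil g(\gamma_i)\rceil+\lceil g(\gamma_j)\rceil-1,
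$$
and (\ref{formula}) fails for $\gamma_i+\gamma_j$.
\end{proof}

\section{Application to the monoids of the faces}\label{sectionFaces}

Let $F$ be a proper face. Fix $\lambda\in E$ such that $(\lambda,u)\leq1$ on $\RP_\Phi$, with equality exactly on $F$; if $F$ is a facet then $\lambda=\lambda_F$.

\begin{lemma}\label{integralLevel}
If $\gamma\in M(F)$ and $(\lambda,\gamma_i)\in\Z$ for all $i$, then $\gamma\in N(F)$.
\end{lemma}
\begin{proof}
Each $\gamma_i$ is a non--negative combination of $V(F)$, and the sum of the coefficients is $(\lambda,\gamma_i)$. Applying $\lambda$ shows that no expression of $\gamma_i$ as in (\ref{gauge}) has a smaller sum, so $g(\gamma_i)=(\lambda,\gamma_i)$. Theorem \ref{thmB} now gives $|\gamma|=(\lambda,\gamma)$. Hence every root $\beta$ in a shortest partition of $\gamma$ satisfies $(\lambda,\beta)=1$, that is $\beta\in V(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
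Clearly $N(F)\subseteq C(V(F))\cap Z(F)$. If $\gamma$ is in this intersection then each $\gamma_i$ is in $Z(F)$, so $(\lambda,\gamma_i)\in\Z$ and $\gamma\in N(F)$ by Lemma \ref{integralLevel}. Thus $F$ is normal.

Now let $F$ be a facet. If $(\lambda_F,R)\subseteq\Z$, the same lemma gives $M(F)=N(F)$. Conversely, suppose $M(F)=N(F)$ and let $\gamma\in R$. Since $\gamma$ is a rational combination of $V(F)$, the element $\gamma+a\sum_{\beta\in V(F)}\beta$ is in $M(F)=N(F)$ for large $a\in\N$. So $\gamma\in Z(F)$ and $(\lambda_F,\gamma)\in\Z$.
\end{proof}

For the standard parabolic facet $F=F(\alpha)$ of \cite{chirivi} one has $\lambda_F=\check\omega_\alpha/(\check\omega_\alpha,\theta)$, where $\check\omega_\alpha$ is the fundamental coweight of the simple root $\alpha$. Since $(\check\omega_\alpha,R)=\Z$, our condition becomes $(\check\omega_\alpha,\theta)=1$, as in Corollary D of that paper.

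\end{document}
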